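# Thermodynamics of Interacting Pseudo-Hermitian Systems in Infinite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of a quasi-hermitian Hamiltonian can be computed without its metric operator. For interacting systems this does not yet give thermodynamics, because the usual proof that the infinite-volume limit exists requires hermiticity. We prove that the limit exists, at all temperatures and in all dimensions, for every translation-invariant finite-range Hamiltonian whose spectrum stays real when its couplings are slightly weakened. No metric is assumed. The free energy, the entropy and the equation of state converge, and the ensembles are equivalent. For chains, the stability assumption can be replaced by an exponential bound on the metric. The proof uses substitutes for Weyl's inequality that involve neither the dimension nor a condition number, and we determine the optimal constant in the basic one. An interacting version of the $2\times2$ model illustrates the results.

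## 1 Thermodynamic limit without hermiticity

Thermodynamic functions are limits of quantities per unit volume. For hermitian Hamiltonians these limits exist because cutting a sample into pieces shifts each level by at most the norm of the removed couplings. This is Weyl's inequality.

A quasi-hermitian Hamiltonian satisfies $H^\dagger\Theta=\Theta H$ with $\Theta>0$. It has the same partition function as the hermitian operator $\Theta^{1/2}H\Theta^{-1/2}$ [1], but this does not help with the cutting. The sample and its pieces have different metrics, and the condition number $\|\Theta\|\|\Theta^{-1}\|$ is exponential in the volume even for independent particles. In this section we look for estimates that survive these difficulties.

### 1.1 Displacement of real energy levels

Let $X$ be an $n\times n$ matrix with real spectrum, not necessarily diagonalizable. We order its eigenvalues as $E_1(X)\le\dots\le E_n(X)$ and put

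$$\bar E_k(X)=\frac1k\sum_{j\le k}E_j(X),\qquad Z(X)=\mathrm{Tr}\,e^{-\beta X}=\sum_je^{-\beta E_j(X)} .$$

For an arbitrary matrix we write $\mathrm{Im}\,X=(X-X^\dagger)/2i$, and $\alpha(X)$ for the largest real part of an eigenvalue. We need four standard facts.

**(a)** If $X(z)$ is analytic, then $\alpha(X(z))$ is continuous and subharmonic. This is Vesentini's theorem on the logarithm of the spectral radius [2], applied to $e^{X(z)}$.

**(b)** If $A+tB$ has real spectrum for $t$ in an open interval, its eigenvalues can locally be labelled as analytic functions of $t$. This is Rellich's theorem for real-rooted polynomials [3].

**(c)** Let $X^{[k]}$ be $1/k$ times the operator induced by the one-particle operator $X$ on $k$ fermions. It is linear in $X$ and $\|X^{[k]}\|\le\|X\|$. Its eigenvalues are the averages of $k$ eigenvalues of $X$, so $E_1(X^{[k]})=\bar E_k(X)$.

**(d)** If $\bar E_k(X)\le\bar E_k(Y)+\Delta$ for all $k$, then $Z(X)\ge e^{-\beta\Delta}Z(Y)$. This follows from weak majorization [4].

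We start with a perturbation that keeps the spectrum real all the way.

**Estimate 1.** *If $A+tB$ has real spectrum for $0\le t\le1$, then for all $j$ and all $\rho>1$*

$$|E_j(A+B)-E_j(A)|\le\pi\,\frac{\|\mathrm{Im}\,A\|+\rho\|B\|}{\log\rho}.\tag{1}$$

*As $x=\|\mathrm{Im}\,A\|/\|B\|\to\infty$, the choice $\rho=x/\log x$ gives $(\pi+o(1))\|\mathrm{Im}\,A\|/\log x$. The constant $\pi$ is optimal.*

To prove it, put $t(w)=(w+1)^2/4w$. Let $u(w)$ be the largest value of $|\mathrm{Im}\,E|$ over the eigenvalues of $A+t(w)B$. By (a), $u$ is subharmonic. It vanishes on $|w|=1$, where $t(e^{i\theta})=\cos^2(\theta/2)$.

On $|w|=\rho$ we have $|t|\le\rho$. The eigenvalues lie in the numerical range, so $u\le\|\mathrm{Im}\,A\|+\rho\|B\|$ there. The maximum principle gives

$$u(w)\le c\log|w|\quad(1\le|w|\le\rho),\qquad c=\frac{\|\mathrm{Im}\,A\|+\rho\|B\|}{\log\rho}.$$

By (b), the eigenvalues near any $\theta\in(0,\pi)$ are analytic functions $G(\theta)$, real for real $\theta$. Taking $w=e^{i(\theta-iy)}$ we get $|\mathrm{Im}\,G(\theta-iy)|\le cy$, and $y\downarrow0$ gives $|G'(\theta)|\le c$. The ordered eigenvalues are therefore $c$-Lipschitz on $[0,\pi]$, which is (1).

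For optimality, let $n\ge4$ be even and $g>0$. Let $A_0$ have the non-zero entries

$$(A_0)_{12}=(A_0)_{21}=2^{-1/2},\qquad (A_0)_{k,k+1}=\tfrac12e^{g},\quad (A_0)_{k+1,k}=\tfrac12e^{-g}\quad(2\le k<n),$$

and put $C=2^{-1/2}e^{-g(n-2)}|n\rangle\langle1|$. The recurrence for the Chebyshev polynomials $T_n$ gives

$$\det(E-A_0-sC)=2^{1-n}\,(T_n(E)-s).$$

Hence $A=A_0-C$ and $B=2C$ satisfy the hypothesis, and a middle eigenvalue moves by $\sin(\pi/n)$. As $n\to\infty$, we have $\|\mathrm{Im}\,A\|\to\sinh g$ and $\log x=gn+O(1)$. The displacement divided by $\|\mathrm{Im}\,A\|/\log x$ tends to $\pi g/\sinh g$, which tends to $\pi$ as $g\to0$.

For thermodynamics a one-sided bound is enough, and it needs much less.

**Estimate 2.** *Let $0<\varepsilon\le\frac12$, $R>4$, $\|A\|\le N$ and $\|B\|\le N/R$. If $A+tB$ has real spectrum for $0\le t\le\varepsilon$ and for $t=1$, then for all $k$*

$$\bar E_k(A)\le\bar E_k(A+B)+9N\,\frac{\log(4/\varepsilon)}{\log R}.\tag{2}$$

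By (c) it suffices to treat $k=1$. For $\mathrm{Re}\,\zeta\ge0$, $\zeta\ne1$, define

$$t=\frac{\varepsilon}{1-\zeta^2},\qquad w=\frac{1+\zeta}{1-\zeta},\qquad h(\zeta)=\alpha\big(\zeta\,[E_1(A)-A-tB]\big).$$

Then $t=\varepsilon(w+1)^2/4w$, and $h$ is subharmonic by (a). Put $\rho=R/\varepsilon>8$. We bound $h$ on the boundary of the region $1<|w|<\rho$.

- On the imaginary axis, where $|w|=1$, we have $0<t\le\varepsilon$. The spectrum is real, so $h=0$.
- As $\zeta\to\infty$ we have $t\to0$, and the eigenvalues of $E_1(A)-A-tB$ tend to non-positive numbers. Since $\mathrm{Re}\,\zeta\ge0$, this gives $h\le o(|\zeta|)$.
- On $|w|=\rho$ we have $|\zeta|\le2$ and $|t|\le R$, so $h\le6N$.

Consider the positive part of $h-6N\log|w|/\log\rho$, extended by zero to $|w|\ge\rho$. It is subharmonic in the half-plane, vanishes on the imaginary axis and is $o(|\zeta|)$. By the Phragmén–Lindelöf theorem [2] it vanishes identically.

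Now take $\zeta=\sqrt{1-\varepsilon}$, for which $t=1$ and $w\le4/\varepsilon<\rho$. We obtain

$$\sqrt{1-\varepsilon}\,\big[E_1(A)-E_1(A+B)\big]\le6N\,\frac{\log(4/\varepsilon)}{\log\rho}.$$

Since $6\sqrt2<9$ and $\rho>R$, (2) follows.

The last estimate will let us pass derivatives to the limit.

**Estimate 3.** *Suppose that $X(v)=A+vB$ has real spectrum and norm at most $N$ whenever the real number $v$ is within distance $\delta$ of an interval $I$. Then $-\beta^{-1}\log Z(X(v))-4Nv^2/\delta^2$ is concave on $I$.*

Fix $v\in I$ and put $E=E_1(X(v))$. In the half-disc $|z|<\delta$, $\mathrm{Im}\,z>0$, consider

$$h(z)=\alpha\Big(\frac{X(v+z)-E}{iz}\Big).$$

This is the largest value of $\mathrm{Im}[(G-E)/z]$ over the eigenvalues $G$ of $X(v+z)$. It vanishes for real $z\neq0$. Its upper limit at $0$ is non-positive, because every analytic branch has $G(0)\ge E$ and real Taylor coefficients. On the arc it is at most $3N/\delta$, since $\delta\|B\|\le N$.

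The harmonic measure of the arc at $iy$ is $(4/\pi)\arctan(y/\delta)$, so $h(iy)\le12Ny/\pi\delta^2$. For a branch with $G(0)=E$, letting $y\downarrow0$ gives

$$G''(0)\le\frac{24N}{\pi\delta^2}\le\frac{8N}{\delta^2}.$$

Locally $E_1$ is a minimum of analytic branches, so its corners are concave. Thus $E_1(X(v))-4Nv^2/\delta^2$ is concave. By (c), the same holds with $\bar E_k$ in place of $E_1$.

Apply (d) to the averages $\frac12[E_j(X(v+y))+E_j(X(v-y))]$ and use the Cauchy–Schwarz inequality. This gives

$$Z(X(v))\le e^{4\beta Ny^2/\delta^2}\sqrt{Z(X(v+y))\,Z(X(v-y))},$$

which is the claim.

### 1.2 Statistical description of lattice systems

Let each site of $\mathbb Z^d$ carry a $q$-dimensional space. Let $\Phi(X)$, for finite $X\subset\mathbb Z^d$, be a translation-invariant family of operators, not assumed hermitian. Each $\Phi(X)$ acts on the sites of $X$ and vanishes if $X$ has $\ell^\infty$-diameter greater than $r$, where $r\ge1$. Fermions are allowed if all terms are even. We put

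$$H_L=\sum_{X\subset\{1,\dots,L\}^d}\Phi(X),\qquad V=L^d,\qquad J=\sum_{X\ni0}\|\Phi(X)\|>0,\qquad\nu=d(2r+1).$$

Thus $\|H_L\|\le JV$. We consider two alternative assumptions. Either makes the spectrum of $H_L$ real.

**(U) Unbroken phase of non-zero width.** There is $\varepsilon\in(0,\frac12]$ such that $H_L-tW$ has real spectrum for $0\le t\le\varepsilon$, for every $L$ and every sum $W$ of some of the terms of $H_L$.

**(M) Chain with an extensive metric.** Here $d=1$, and each $H_L$ has a metric with $\|\Theta_L\|\|\Theta_L^{-1}\|\le e^{2\gamma L}$.

Assumption (U) allows Jordan blocks, so a metric need not exist. Assumption (M) holds if $\Theta_L=e^{-Q_L}$ with $\|Q_L\|\le\gamma L$. The operator $Q_L$ need not be local or known.

Let $f_L(\beta)=-(\beta V)^{-1}\log Z(H_L)$ and $f_L(\infty)=E_1(H_L)/V$. Let $\Omega_L(e)$ be the number of levels not exceeding $eV$.

**Theorem.** *Assume (U) or (M).*

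1. *The limit $f(\beta)=\lim_{L\to\infty} f_L(\beta)$ exists for all $0<\beta\le\infty$.*
2. *For $e>f(\infty)$, the microcanonical entropy exists and agrees with the canonical one:*
$$\lim_{L\to\infty}V^{-1}\log\Omega_L(e)=s(e):=\inf_{\beta>0}\beta\,(e-f(\beta)).$$
3. *Let $\|W_L\|=o(V)$, and let $H_L+tW_L$ have real spectrum for $t\in[0,\varepsilon]\cup[1-\varepsilon,1]$, with a fixed $\varepsilon>0$. Then $H_L+W_L$ has the same $f$ and $s$.*
4. *Let $\Phi$ depend affinely on a parameter $v$ in an open interval, with (U) or (M) valid for each $v$. For each $\beta<\infty$, the force $-\partial_vf_L$ converges to $-\partial_vf$ at all but countably many $v$.*

For the proof, let $L\ge\ell^2$ and $p=\lfloor L/\ell\rfloor$. Place $p^d$ adjacent cubes of side $\ell$ in a corner of the large cube. Let $W$ be the sum of the terms not contained in any one of them, and put $H^0=H_L-W$. This operator consists of $p^d$ independent copies of $H_\ell$. Its spectrum is real, and

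$$Z(H^0)=Z(H_\ell)^{p^d}\,q^{\,V-(p\ell)^d}.\tag{3}$$

Each term of $W$ contains a leftover site or a site in the $r$ outer layers of a small cube. There are at most $dV/\ell+2drV/\ell$ such sites, so $\|W\|\le JV\nu/\ell$.

The key inequality, valid for all $k$, is

$$\bar E_k(H_L)\le\bar E_k(H^0)+\delta_\ell V,\qquad
\delta_\ell=\begin{cases}\dfrac{9J\log(4/\varepsilon)}{\log(\ell/\nu)}&\text{under (U)},\ \ell>4\nu,\\[3mm] \dfrac{4Jr(\gamma+2)}{\log\ell}&\text{under (M)},\ \ell\ge2.\end{cases}\tag{4}$$

Under (U) it is Estimate 2 with $A=H_L$, $B=-W$ and $R=\ell/\nu$. Under (M) it is proved in Section 1.3.

*Free energy.* From (3), (4) and (d),

$$\limsup_{L\to\infty}f_L(\beta)\le f_\ell(\beta)+\delta_\ell .\tag{5}$$

For $\beta=\infty$ we use (4) with $k=1$. The sequence $f_\ell(\beta)$ is bounded and $\delta_\ell\to0$. Taking the lower limit in $\ell$ proves statement 1.

*Entropy.* The bound $\Omega_L(e)\le e^{\beta eV}Z(H_L)$ shows that the upper limit is at most $s(e)$.

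For the lower limit, put $s_\ell(e)=\inf_{\beta>0}\beta(e-f_\ell(\beta))$ and take $e>f_\ell(\infty)$. Let $k$ be the number of levels of $H^0$ not exceeding $eV$. Cramér's theorem [5] for the independent cubes gives $V^{-1}\log k\to s_\ell(e)$ as $L\to\infty$.

By (4), the $k$ lowest levels of $H_L$ have mean at most $(e+\delta_\ell)V$. They are all at least $-JV$. By Markov's inequality, a fraction of at least $\delta_\ell/(e+J+2\delta_\ell)$ of them does not exceed $(e+2\delta_\ell)V$. After shifting $e$, we get

$$\liminf_{L\to\infty}V^{-1}\log\Omega_L(e)\ge s_\ell(e-2\delta_\ell)$$

for every $e>f(\infty)$ and all large $\ell$.

The functions $\beta f_\ell(\beta)$ are $J$-Lipschitz, so they converge uniformly on bounded intervals. Since $f_\ell(\beta)\le f_\ell(\infty)$ and $s_\ell\le\log q$, the infimum defining $s_\ell(e-2\delta_\ell)$ can be restricted to an interval independent of $\ell$. Hence $s_\ell(e-2\delta_\ell)\to s(e)$, which proves statement 2.

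*Boundary terms.* Apply Estimate 2 from both ends of the segment. It gives

$$\max_k|\bar E_k(H_L+W_L)-\bar E_k(H_L)|=o(V).$$

By (d) the free energies agree. Moreover, (4) holds for $H_L+W_L$ up to $o(V)$, so the entropy argument applies unchanged.

*Equation of state.* On a compact interval of $v$, Estimate 3 applies with $N=O(V)$. Thus $f_L-Cv^2$ is concave for a constant $C$ independent of $L$. Derivatives of convergent concave functions converge wherever the limit is differentiable, and this excludes only countably many points. The theorem is proved.

A finite sample also determines $f$ with an explicit error. Fix $\ell>\nu$, and suppose that $H_L-tW$ has real spectrum for all $0\le t\le1$ whenever $\ell$ divides $L$. Estimate 1 with $\rho=\ell/\nu$, together with (3), gives

$$|f(\beta)-f_\ell(\beta)|\le\frac{2\pi J}{\log(\ell/\nu)},\qquad0<\beta\le\infty.\tag{6}$$

The bound depends neither on the temperature nor on any metric.

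### 1.3 Chains with an extensive metric

It remains to prove (4) under (M). We compare the singular values $\mu_1\ge\mu_2\ge\dots$ of the Boltzmann operators at an auxiliary inverse temperature $\tau$.

The map $\Theta_L^{1/2}$ makes $H_L$ hermitian and has condition number at most $e^{\gamma L}$. The tensor product of the maps for the blocks does the same for $H^0$. Since $\mu_j(PXQ)\le\|P\|\|Q\|\mu_j(X)$, both Hamiltonians satisfy

$$|\log\mu_j(e^{-\tau H})+\tau E_j(H)|\le\gamma L.$$

With $u=e^{-\tau H_L}e^{\tau H^0}$, it follows that

$$\tau\,|E_j(H_L)-E_j(H^0)|\le2\gamma L+\log\max(\|u\|,\|u^{-1}\|).\tag{7}$$

We bound $u$ by Araki's method of counting commutators [6], which does not use hermiticity. We have

$$u=\sum_m\frac{(-\tau)^m}{m!}\,\mathcal L^m(1),\qquad\mathcal LY=[H^0,Y]+WY .$$

The support of $W$ lies in a union $S_0$ of at most $p$ intervals, with $|S_0|\le2rp+\ell\le3rp$. Also $\|W\|\le J|S_0|$.

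Let $Y$ be supported in a union $S\supset S_0$ of at most $p$ intervals. The terms of $\mathcal LY$ are of two kinds.

- Those that stay in $S$ have total norm at most $(2J|S|+\|W\|)\|Y\|$.
- The others involve one of at most $2rp$ sites near the ends of the intervals, so their total norm is at most $4Jrp\|Y\|$. Each enlarges $S$ by at most $r$ sites and creates no new interval.

Put $\lambda=2Jr$ and $\lambda_0=2J|S_0|+\|W\|\le\frac92\lambda p$. Let $a_{m,j}$ be the total norm of the terms of $\mathcal L^m(1)$ with $j$ enlargements. Then

$$a_{m+1,j}\le(\lambda_0+\lambda j)\,a_{m,j}+2p\lambda\,a_{m,j-1},\qquad a_{0,j}=\delta_{j0}.$$

Solving the corresponding recursion with equality gives

$$\sum_m\frac{\tau^m}{m!}\,a_{m,j}\le e^{\lambda_0\tau}\,\frac{[2p(e^{\lambda\tau}-1)]^j}{j!}.$$

We sum over $j$ and use $\frac92y\le2e^y$ to obtain

$$\log\|u\|\le\lambda_0\tau+2pe^{\lambda\tau}\le4pe^{\lambda\tau}.$$

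The same bound holds for $u^{-1}$, which is generated by $Y\mapsto[H^0,Y]-YW$.

Choose $\tau=\lambda^{-1}\log\ell$, so that the bound is at most $4L$. Then (7) becomes

$$|E_j(H_L)-E_j(H^0)|\le\frac{4Jr(\gamma+2)}{\log\ell}\,L .$$

This proves (4). As the estimate is two-sided, it also shows that $|f-f_\ell|\le\delta_\ell$ at all temperatures.

## 2 Pseudo-hermitian many-body Hamiltonians

### 2.1 Earlier work

Non-trivial metrics were introduced into many-body physics by Scholtz, Geyer and Hahne [7]. They became widely studied after the work of Bender and Boettcher [8] and Mostafazadeh [9].

Jakubský [1] observed that the partition function does not depend on the metric, and derived the thermodynamics of independent two-level systems. For such systems $Z=Z_s^N$, and no question of a limit arises. They form the on-site case of (U).

Later studies treated oscillators [10], work relations [11] and, recently, the KMS condition for bounded Hamiltonians with a bounded metric [12]. They do not establish an infinite-volume limit for interacting systems. The difficulty is real: the thermodynamic potentials of non-hermitian free gases can depend on the boundary conditions [13], and the usual locality bounds are problematic even for quasi-hermitian Hamiltonians [14].

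Cluster expansions tolerate non-hermitian terms at high temperature or close to suitable solvable models; see Theorem 11.1 of [15] for a recent result. There they give analyticity, which our theorem does not. We know of no earlier general result that covers all temperatures and interaction strengths. The scheme of Section 1.2, which cuts the sample into cubes, is the classical one [16]. The new ingredient is (4).

The known eigenvalue bounds do not give (4).

- Lax [17] and Gårding [18] proved Weyl-type inequalities and convexity when the spectrum is real for *all* real $t$. This fails already for the $2\times2$ model of [1].
- Bronshtein's theorem [3] needs reality only on an interval, but its constants depend on $n$, which here equals $q^V$.
- Kahan's bound [19] needs a hermitian $A$, and its factor $\log n$ is proportional to $V$.
- The bound of Bhatia, Kittaneh and Li [20] contains the condition numbers of the diagonalizing maps.

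The proof of Estimate 1 adapts the classical potential-theoretic proof of Bernstein's inequality to multivalued eigenvalues.

### 2.2 Thermodynamics of an interacting toy model

Let each site carry two fermion modes $a_x,b_x$ and an Ising spin $\sigma_x=\pm1$. We take

$$H=\sum_x(m+U\sigma_x)(a_x^\dagger a_x-b_x^\dagger b_x)+g\sum_{|x-y|\le1}(a_x^\dagger b_y-b_y^\dagger a_x)+K\sum_{\langle xy\rangle}\sigma_x\sigma_y ,$$

with real parameters. The second sum runs over equal or neighbouring sites. This is a model of Falicov–Kimball type [21], pseudo-hermitian with respect to the parity of the number of $b$-particles. One particle on one site is described by the $2\times2$ matrix of [1]. We assume only that

$$(2d+1)|g|<m-|U| .\tag{8}$$

To check (U), multiply each site term by a factor in $[1-\varepsilon,1]$ and each bond term by a factor in $[0,1]$. The spins are conserved. For fixed spins the one-particle Hamiltonian is $\eta P$, where

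$$\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P=\begin{pmatrix}D&G\\G&D\end{pmatrix}.$$

Here $D$ is diagonal with $D\ge(1-\varepsilon)(m-|U|)$, and $G$ is real symmetric with $\|G\|\le(2d+1)|g|$.

By (8), $P>0$ for a small $\varepsilon$ independent of $L$. Then $\eta P$ is similar to the hermitian matrix $P^{1/2}\eta P^{1/2}$. The many-body levels are sums of its eigenvalues and an Ising energy, so they are real.

Thus the theorem and the bound (6) both apply, with

$$\nu=3d,\qquad J\le m+|U|+|g|+2d\,(2|g|+|K|).$$

There is no restriction on $K$ or $\beta$, so phase transitions of the spins are included.

The limit is not that of a hermitian family in disguise. For $U=0$ the one-particle energies are $\pm\omega$, with $\omega=\sqrt{m^2-g^2(1+2\sum_i\cos k_i)^2}$. Therefore

$$f=f_{\rm Ising}-\frac2\beta\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\log\Big(2\cosh\frac{\beta\omega}2\Big),
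\qquad
\partial_g^2f\big|_{g=0}=\frac{2d+1}{m}\tanh\frac{\beta m}2>0 .$$

The free energy of a hermitian Hamiltonian affine in $g$ is concave in $g$, so no such Hamiltonian reproduces $f$. In particular, no metric independent of $g$ exists, and the quadratic correction in Estimate 3 cannot be omitted.

## 3 Discussion

The observation of [1] was that the metric need not be *known* in order to compute a partition function. We have shown that, in an unbroken phase of non-zero width, it need not be *bounded in any way, or even exist*, for an interacting system to have thermodynamics. The free energy, the entropy and the equation of state have infinite-volume limits. For chains, an extensive metric gives the same conclusion without any stability of the real spectrum.

Statement 3 also restricts the dependence on boundary conditions. If a boundary term changes the bulk free energy of such a system, then for no fixed $\varepsilon>0$ can the spectrum stay real within $\varepsilon$ of both ends of the interpolation.

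Assumption (U) is a real restriction, since the width of the unbroken phase may shrink with the volume. We have not settled whether reality of the spectra of the $H_L$ alone is sufficient, nor whether (M) is sufficient for $d\ge2$. The logarithm in (1) is optimal for matrices, but we do not know whether a lattice system attains the rate in (6). Mean values of general observables are outside the scope of the theorem, because identifying the observables requires a choice of metric.
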